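\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\td}{\tilde d}
\newcommand{\tq}{\tilde q}
\newcommand{\txi}{\tilde\xi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}

\title{A short proof of weak-strong uniqueness for the general\\ Ericksen--Leslie system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

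\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak-strong uniqueness theorem of Emmrich and Lasarzik for the Ericksen--Leslie system with full Leslie stress and a double-well potential. A chain rule removes the nonconvex part of the energy, so that the squared $L^2\times H^1$ distance can serve as relative energy. The system is written in terms of one bilinear form, and all coupling terms are controlled by a Lipschitz estimate for this form. One of the original assumptions on the strong solution turns out to be unnecessary.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the equations of Ericksen~\cite{Ericksen} and Leslie~\cite{Leslie} for nematic liquid crystals in three dimensions, with the unit-length constraint on the director relaxed by a double-well potential. Emmrich and Lasarzik~\cite[Theorem~2.5]{EL} proved that a weak solution satisfying the energy inequality agrees with any strong solution that has the same data.\footnote{Numbers in \cite{EL} refer to the arXiv version.} They build the nonconvex potential into a relative energy, expand its evolution, and estimate eight groups of remainder terms separately.

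We prove the theorem by a shorter argument that rests on two observations. First, the double-well energy obeys the chain rule along every weak solution. It can therefore be subtracted from the energy inequality, and what remains is quadratic. Second, the system has the form
\[
\langle\pt u,\zeta\rangle+a(u;\xi,\zeta)=\langle g,\varphi\rangle\qquad\text{for all }\zeta=(\varphi,\psi),
\]
where $u$ is the state, $\xi$ is the variational derivative of the energy, and $a(u;\cdot,\cdot)$ is a coercive bilinear form. If $u$ is frozen at the weak solution, all cancellations between the two equations are contained in this coercivity. It remains to estimate how $a$ depends on $u$, which takes one identity and H\"older's inequality. The same estimate gives the time regularity of the strong solution, and no energy equality for that solution is needed.

\subsection{Review of known results}

Lin and Liu~\cite{LL1,LL2} began the analysis of the penalized model. Weak solutions for the full Leslie stress were constructed by Cavaterra, Rocca and Wu~\cite{CRW} and, for more general free energies, by Emmrich and Lasarzik~\cite{ELex}. De Anna and Wu~\cite{DW} proved uniqueness of weak solutions on the two-dimensional torus. For the model with unit-length constraint, weak-strong uniqueness in classes of generalized solutions is due to Lasarzik~\cite{Las} and to Lasarzik and Reiter~\cite{LR}. We know of no proof of the theorem considered here other than that of~\cite{EL}.

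The comparison of a weak and a strong solution through the energy inequality goes back to Prodi~\cite{Prodi} and Serrin~\cite{Serrin}. We take the solution classes from~\cite{EL}, and Lemma~\ref{lem:parts} below is a variant of the integration-by-parts formulae given there. No result of~\cite{EL} is used.

Both of our observations have precedents for other models. For the Beris--Edwards system, Yang and Zhou~\cite{YZ} prove weak-strong uniqueness starting from an inequality for a quadratic energy. Zhang, Soe and Xu~\cite{ZSX} derive that inequality from the physical one by a chain rule for the bulk potential. Writing the dynamics through a skew and a dissipative form acting on the derivative of the energy is the bracket formalism of~\cite{BE}. Treating one solution as a perturbed solution of a problem with frozen coefficients is a device used by Brunk, Egger and coauthors~\cite{BEHL,BEOYX} for Cahn--Hilliard systems. Our contribution is to combine these ideas so that they cover the full Leslie stress under the hypotheses of~\cite{EL}.

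\subsection{Notation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $0<T<\infty$. We write $(\nabla v)_{ij}=\partial_jv_i$ and $(y\otimes z)_{ij}=y_iz_j$. The divergence of a matrix is taken row by row, and a colon denotes double contraction. We set
\[
D(v)=(\nabla v)_{\sym},\qquad W(v)=(\nabla v)_{\skw}.
\]
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, for scalars, vectors and matrices alike. The integral over $\Omega$ of a scalar product is $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ denotes the dual pairings that extend it. We abbreviate $L^p(0,T;S)$ by $L^p(S)$ and $\Phi(t)-\Phi(0)$ by $[\Phi]_0^t$.

The spaces $L^2_\sigma$, $V$ and $W^{1,6}_{0,\sigma}$ are the closures of the solenoidal test fields in $L^2$, $H^1$ and $W^{1,6}$. The last one consists of all solenoidal $W^{1,6}$ fields with zero trace~\cite[Lemma~II.2.2.3]{Sohr}. We use Poincar\'e's inequality, the embeddings $H^1\subset L^6$ and $H^2,W^{1,6}\subset L^\infty$, and the identity $\|\nabla\varphi\|_2^2=2\|D(\varphi)\|_2^2$ for $\varphi\in V$.

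The constant fourth-order tensor $\Lambda$ satisfies $\Lambda_{ijkl}=\Lambda_{klij}$ and $(y\otimes z):\Lambda:(y\otimes z)\ge\eta|y|^2|z|^2$ for some $\eta>0$ and all $y,z\in\R^3$. Extension by zero and Plancherel's theorem give
\begin{equation}\label{garding}
(\nabla e,\Lambda:\nabla e)\ge\eta\|\nabla e\|_2^2\qquad\text{for } e\in H^1_0 .
\end{equation}
We put $\Delta_\Lambda d=\nabla\cdot(\Lambda:\nabla d)$.

\section{Model and main result}

The velocity $v$, the director $d$ and the pressure $p$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\pt v+(v\cdot\nabla)v+\nabla p-(\nabla d)^Tq-\nabla\cdot T^L&=g,\qquad \nabla\cdot v=0,\\
\pt d+(v\cdot\nabla)d-W(v)d+\lambda D(v)d+\gamma q&=0 .
\end{aligned}
\end{equation}
For fixed $\varepsilon>0$, the free energy and its variational derivative are
\begin{align*}
\cF(d)&=\tfrac12(\nabla d,\Lambda:\nabla d)+\cG(d), & \cG(d)&=\tfrac1{4\varepsilon}\big\||d|^2-1\big\|_2^2,\\
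q&=-\Delta_\Lambda d+f(d), & f(d)&=\tfrac1\varepsilon(|d|^2-1)d .
\end{align*}
With the abbreviations
\[
\beta=\mu_5+\mu_6-\lambda(\mu_2+\mu_3),\qquad \lambda'=\gamma(\mu_2+\mu_3),\qquad \kappa=\lambda'-\lambda,
\]
the Leslie stress is
\begin{equation}\label{leslie}
T^L=\mu_1(d\cdot D(v)d)\,d\otimes d+\mu_4D(v)+\beta\,(d\otimes D(v)d)_{\sym}-\lambda'(d\otimes q)_{\sym}-(d\otimes q)_{\skw}.
\end{equation}
As in~\cite{EL}, we assume
\begin{equation}\label{coeff}
\mu_1,\ \mu_4,\ \gamma,\ \beta>0,\qquad \kappa^2<4\beta\gamma .
\end{equation}
Parodi's relation $\kappa=0$ is not required. The data are $g\in L^2(V^*)$, $v_0\in L^2_\sigma$ and $d_0\in H^1$. With $d_1$ the trace of $d_0$, we impose
\begin{equation}\label{data}
v(0)=v_0,\quad d(0)=d_0,\qquad v=0,\quad d=d_1\quad\text{on }\partial\Omega .
\end{equation}

\begin{remark}
The last term of \eqref{leslie} is printed with a plus sign in \cite[(2.5)]{EL}. This is a misprint. The stress is defined there to be that of \cite{ELex}, whose skew part is
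\[
\gamma^{-1}\big(d\otimes(\pt d+(v\cdot\nabla)d-W(v)d+\lambda D(v)d)\big)_{\skw}.
\]
By the director equation this equals $-(d\otimes q)_{\skw}$. The energy equality in \cite{EL} also requires the minus sign.
\end{remark}

\begin{definition}
A \emph{weak solution} is a pair $(v,d)$ with
\begin{equation}\label{weakreg}
\begin{aligned}
v&\in L^\infty(L^2_\sigma)\cap L^2(V)\cap W^{1,2}\big(0,T;(W^{1,6}_{0,\sigma})^*\big),\\
d&\in L^\infty(H^1)\cap L^2(H^2)\cap W^{1,2}(0,T;L^{3/2})
\end{aligned}
\end{equation}
that satisfies \eqref{data} and, for all $\varphi\in L^2(W^{1,6}_{0,\sigma})$ and $\psi\in L^2(L^3)$,
\begin{equation}\label{weakform}
\begin{aligned}
\int_0^T\Big(\langle\pt v,\varphi\rangle+\big((v\cdot\nabla)v-(\nabla d)^Tq,\varphi\big)+(T^L,\nabla\varphi)-\langle g,\varphi\rangle\Big)\dt&=0,\\
\int_0^T\big(\pt d+(v\cdot\nabla)d-W(v)d+\lambda D(v)d+\gamma q,\ \psi\big)\dt&=0 .
\end{aligned}
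\end{equation}
\end{definition}

\begin{definition}
A weak solution is \emph{suitable} if, for almost all $t\in(0,T)$ and with finite integrals,
\begin{multline}\label{energy}
\Big[\tfrac12\|v\|_2^2+\cF(d)\Big]_0^t+\int_0^t\Big(\mu_1\|d\cdot D(v)d\|_2^2+\mu_4\|D(v)\|_2^2+\beta\|D(v)d\|_2^2+\gamma\|q\|_2^2\Big)\ds\\
\le\int_0^t\Big(\langle g,v\rangle+\kappa\,(q,D(v)d)\Big)\ds .
\end{multline}
\end{definition}

\begin{definition}
A weak solution $(\tv,\td)$ is \emph{strong} if
\begin{equation}\label{strongreg}
\tv\in L^2(W^{1,6}),\qquad \td\in L^2(W^{2,3}),\qquad \td\cdot D(\tv)\td\in L^2(L^6).
\end{equation}
\end{definition}

\begin{theorem}\label{thm}
Assume \eqref{coeff}. If $(v,d)$ is a suitable weak solution and $(\tv,\td)$ is a strong solution with the same data, then $v=\tv$ and $d=\td$ on $[0,T]$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.5]{EL}, which also assumes that $\Omega$ is of class $C^2$, that $d_1\in H^{3/2}(\partial\Omega)$ and that $\td\in L^\infty(L^{12})$. Continuous dependence on the initial values is proved in Lemma~\ref{lem:stab}.
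\end{remark}

\section{Properties of the system and of the strong solution}

We work with pairs $u=(v,d)$ and test pairs $\zeta=(\varphi,\psi)$ in the spaces
\[
X=L^2_\sigma\times H^1,\qquad U=V\times H^2,\qquad Y=V\times L^2,\qquad Z=W^{1,6}_{0,\sigma}\times L^3,
\]
where $\|\zeta\|_Y^2=\|\nabla\varphi\|_2^2+\|\psi\|_2^2$. The space $Z$ is dense in $Y$. The quadratic part of the energy, its derivative, and the derivative of the full energy are
\[
\cH(u)=\tfrac12\|v\|_2^2+\tfrac12(\nabla d,\Lambda:\nabla d),\qquad Au=(v,-\Delta_\Lambda d),\qquad \xi=(v,q)=Au+(0,f(d)).
\]
A tilde marks the same quantities for a second state $\tu=(\tv,\td)$. From now on, $M$ is a bound for the $X$-norms of $u$ and $\tu$. The constants $c$ depend only on $\Omega$, $M$ and the coefficients of the system.

For $\sigma\in\{\lambda,\lambda'\}$, define the bilinear expression
\[
B_\sigma(d,\varphi)=(\varphi\cdot\nabla)d-W(\varphi)d+\sigma D(\varphi)d .
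\]
It is bounded pointwise by $c(|\nabla d||\varphi|+|d||\nabla\varphi|)$, so that
\begin{equation}\label{B}
\|B_\sigma(d,\varphi)\|_{3/2}\le c\|d\|_{H^1}\|\varphi\|_{H^1},\qquad
\|B_\sigma(d,\varphi)\|_{2}\le c\|d\|_{H^1}\|\varphi\|_{W^{1,6}} .
\end{equation}
For $u\in U$ and $\zeta_i=(\varphi_i,\psi_i)\in Y$, let
\begin{equation}\label{a}
\begin{aligned}
a(u;\zeta_1,\zeta_2)={}&\big((v\cdot\nabla)\varphi_1,\varphi_2\big)+\big(B_\lambda(d,\varphi_1),\psi_2\big)-\big(\psi_1,B_{\lambda'}(d,\varphi_2)\big)+\gamma(\psi_1,\psi_2)\\
&+\mu_4\big(D(\varphi_1),D(\varphi_2)\big)+\beta\big(D(\varphi_1)d,D(\varphi_2)d\big)+\mu_1\big(d\cdot D(\varphi_1)d,\ d\cdot D(\varphi_2)d\big).
\end{aligned}
\end{equation}
Since $v,\nabla d\in L^6$ and $d\in L^\infty$, this is a bounded bilinear form on $Y$ for each fixed $u\in U$. On the diagonal the convective term vanishes. As $B_\lambda(d,\varphi)-B_{\lambda'}(d,\varphi)=-\kappa D(\varphi)d$, we obtain
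\begin{equation}\label{diag}
a(u;\zeta,\zeta)=\mu_1\|d\cdot D(\varphi)d\|_2^2+\mu_4\|D(\varphi)\|_2^2+\beta\|D(\varphi)d\|_2^2+\gamma\|\psi\|_2^2-\kappa(\psi,D(\varphi)d).
\end{equation}
We shall use the quantities
\[
|\zeta|_d^2=\|\zeta\|_Y^2+\|d\cdot D(\varphi)d\|_2^2,\qquad m=1+\|d\|_\infty+\|\td\|_\infty,\qquad k=\|\txi\|_Z+\|\td\cdot D(\tv)\td\|_6 .
\]

\begin{lemma}[Estimates at a fixed time]\label{lem:est}
Let $\alpha=\min\{\mu_1,\ \mu_4/2,\ \gamma-\kappa^2/(4\beta)\}>0$. For $u,\tu\in U$, $\zeta\in Y$ and $h\in L^3$,
\begin{align}
a(u;\zeta,\zeta)&\ge\alpha|\zeta|_d^2,\label{coercive}\\
|a(u;(0,h),\zeta)|&\le c\,\|h\|_3\,|\zeta|_d,\label{lower}\\
\|f(d)-f(\td)\|_3&\le c\,m\,\|u-\tu\|_X.\label{flip}
\end{align}
If $\txi\in Z$, then also
\begin{equation}\label{alip}
|a(u;\txi,\zeta)-a(\tu;\txi,\zeta)|\le c\,k\,\|u-\tu\|_X\,|\zeta|_d .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{coercive} follows from \eqref{diag} and $\beta x^2-|\kappa|xy\ge-\kappa^2y^2/(4\beta)$. Estimate \eqref{lower} follows from \eqref{B}, because $a(u;(0,h),\zeta)=\gamma(h,\psi)-(h,B_{\lambda'}(d,\varphi))$.

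Put $(w,e)=u-\tu$. Then $|f(d)-f(\td)|\le c(1+|d|^2+|\td|^2)|e|$. The first factor has $L^6$ norm at most $cm$, since $\||d|^2\|_6\le\|d\|_\infty\|d\|_6$ and likewise for $\td$. This gives \eqref{flip}.

Finally, let $P=d\otimes d-\td\otimes\td=e\otimes d+\td\otimes e$, so that $\|P\|_3\le c\|e\|_{H^1}$. By \eqref{a},
\begin{align*}
a(u;\txi,\zeta)-a(\tu;\txi,\zeta)={}&\big((w\cdot\nabla)\tv,\varphi\big)+\big(B_\lambda(e,\tv),\psi\big)-\big(\tq,B_{\lambda'}(e,\varphi)\big)\\
&+\beta\big(D(\tv)P,D(\varphi)\big)+\mu_1\big(D(\tv):P,\ d\cdot D(\varphi)d\big)+\mu_1\big(\td\cdot D(\tv)\td,\ P:D(\varphi)\big).
\end{align*}
The first term is bounded by $\|w\|_2\|\nabla\tv\|_3\|\varphi\|_6$. By \eqref{B}, the next two are bounded by $ck\|e\|_{H^1}\|\zeta\|_Y$. Each of the last three is, up to a constant, a product of a factor of size $k$ in $L^6$, the factor $P$ in $L^3$, and a factor of size $|\zeta|_d$ in $L^2$. H\"older's inequality gives \eqref{alip}.
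\end{proof}

A weak solution belongs to $L^\infty(X)\cap L^2(U)\cap W^{1,2}(0,T;Z^*)$. It is thus continuous in $Z^*$ and bounded in $X$, and hence weakly continuous in $X$. We always use this representative. For two weak solutions we have $m\in L^2(0,T)$, because $H^2\subset L^\infty$.

\begin{lemma}[Reformulation and regularity]\label{lem:reg}
A weak solution $u$ satisfies $f(d)\in L^2(L^3)$ and, for almost all $t$,
\begin{equation}\label{eq}
\langle\pt u,\zeta\rangle+a(u;\xi,\zeta)=\langle g,\varphi\rangle\qquad\text{for all }\zeta=(\varphi,\psi)\in Z .
\end{equation}
A strong solution $\tu$ satisfies $A\tu\in L^2(Z)$, $k\in L^2(0,T)$ and $\pt\tu\in L^2(Y^*)$. For $\tu$, equation \eqref{eq} holds for all $\zeta\in Y$.
\end{lemma}

\begin{proof}
The claim on $f(d)$ is \eqref{flip} with $\tu=0$. For a matrix $S$ we have $(d\otimes q):S=q\cdot S^Td$. Therefore
\[
\big((\nabla d)^Tq\big)\cdot\varphi+\big(\lambda'(d\otimes q)_{\sym}+(d\otimes q)_{\skw}\big):\nabla\varphi=q\cdot B_{\lambda'}(d,\varphi).
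\]
The sum of the two equations in \eqref{weakform} is thus the time integral of \eqref{eq}. As $Z$ is separable, \eqref{eq} follows.

For a strong solution, \eqref{strongreg} and $f(\td)\in L^2(L^3)$ give $A\tu,\txi\in L^2(Z)$ and $k\in L^2(0,T)$. Now apply \eqref{alip} with $u=0$. Since $|\zeta|_0=\|\zeta\|_Y$ and $a(0;\txi,\zeta)=\mu_4(D(\tv),D(\varphi))+\gamma(\tq,\psi)$, we get
\[
|a(\tu;\txi,\zeta)|\le ck\|\zeta\|_Y .
\]
The remaining claims follow from \eqref{eq} and the density of $Z$ in $Y$.
\end{proof}

\section{Integration-by-parts formulae}

\begin{lemma}\label{lem:parts}
Let $u$ be a weak solution and $\tu$ a strong solution with the same boundary values. For all $t\in[0,T]$,
\begin{align}
\big[\cG(d)\big]_0^t&=\int_0^t(\pt d,f(d))\ds,\label{chain}\\
\big[\cH(u)-\cH(u-\tu)\big]_0^t&=\int_0^t\Big(\langle\pt u,A\tu\rangle+\langle\pt\tu,A(u-\tu)\rangle\Big)\ds .\label{product}
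\end{align}
\end{lemma}

\begin{proof}
For almost every $x$, the function $d(x,\cdot)$ is absolutely continuous. Apply the one-dimensional chain rule and integrate over $\Omega$. Fubini's theorem applies because $\pt d\in L^2(L^{3/2})$ and $f(d)\in L^2(L^3)$. This proves \eqref{chain}.

If $y\in C^1([0,T];U)$ has time-independent boundary values, integration by parts in space gives
\begin{equation}\label{smooth}
\frac{\mathrm d}{\mathrm dt}\cH(y)=\langle\pt y,Ay\rangle .
\end{equation}
Extend $u$ and $\tu$ by even reflection at $0$ and $T$, and mollify in time to obtain $u_n$ and $\tu_n$. This preserves the boundary values. By \eqref{smooth} for $u_n$ and for $u_n-\tu_n$, formula \eqref{product} holds for $u_n,\tu_n$. Its right-hand side converges as $n\to\infty$, since by Lemma~\ref{lem:reg}
\[
\pt u\in L^2(Z^*),\quad A\tu\in L^2(Z),\qquad \pt\tu\in L^2(Y^*),\quad A(u-\tu)\in L^2(Y),
\]
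and the mollifications converge in these spaces.

On the left, $\cH(u)-\cH(u-\tu)=b(u-\tfrac12\tu,\tu)$, where $b$ is the bounded symmetric bilinear form on $X$ with $b(u,u)=2\cH(u)$. By weak continuity, $u_n(t)\rightharpoonup u(t)$ and $\tu_n(t)\rightharpoonup\tu(t)$ in $X$ for every $t\in[0,T]$. It therefore suffices to show that the second convergence is strong. Integrate \eqref{smooth} for $y=\tu_n-\tu_l$ from $s$ to $t$ and average over $s\in(0,T)$. This gives
\[
\cH(y(t))\le\frac1T\int_0^T\cH(y)\ds+\|\pt y\|_{L^2(Y^*)}\|Ay\|_{L^2(Y)}\longrightarrow0\qquad(n,l\to\infty).
\]
Since $y$ has zero boundary values, \eqref{garding} shows that $\tu_n(t)$ is a Cauchy sequence in $X$.
\end{proof}

\section{Proof of the main result}

For two solutions with the same boundary values, we take as relative energy
\[
\cE=\cH(u-\tu).
\]
By \eqref{garding}, it is equivalent to $\|u-\tu\|_X^2$.

\begin{lemma}\label{lem:stab}
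Let $u$ be a suitable weak solution and $\tu$ a strong solution with the same $g$ and $d_1$, but possibly different initial values. Then $k+m\in L^2(0,T)$ and
\begin{equation}\label{stab}
\cE(t)\le\cE(0)\exp\Big(c\int_0^t(k+m)^2\ds\Big)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
The integrability of $k$ and $m$ was shown in Section~3. By \eqref{diag}, the energy inequality \eqref{energy} reads
\[
\big[\cH(u)+\cG(d)\big]_0^t\le\int_0^t\big(\langle g,v\rangle-a(u;\xi,\xi)\big)\ds .
\]
Testing \eqref{eq} with $\xi-Au=(0,f(d))\in Z$ and using \eqref{chain}, we find $[\cG(d)]_0^t=-\int_0^ta(u;\xi,\xi-Au)\ds$. Subtracting this removes the double-well energy:
\begin{equation}\label{step1}
\big[\cH(u)\big]_0^t\le\int_0^t\big(\langle g,v\rangle-a(u;\xi,Au)\big)\ds .
\end{equation}

Let $\zeta=A(u-\tu)$. Test \eqref{eq} for $u$ with $A\tu\in Z$, and for $\tu$ with $\zeta\in Y$. Then \eqref{product} becomes
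\[
\big[\cH(u)-\cE\big]_0^t=\int_0^t\big(\langle g,v\rangle-a(u;\xi,A\tu)-a(\tu;\txi,\zeta)\big)\ds .
\]
Subtracting this from \eqref{step1} gives, for almost all $t$,
\begin{equation}\label{step2}
\cE(t)+\int_0^t\big(a(u;\xi,\zeta)-a(\tu;\txi,\zeta)\big)\ds\le\cE(0).
\end{equation}

Now $\xi=\zeta+\txi+(0,h)$ with $h=f(d)-f(\td)$. At almost every time, Lemma~\ref{lem:est} and Young's inequality yield
\begin{align*}
a(u;\xi,\zeta)-a(\tu;\txi,\zeta)
&=a(u;\zeta,\zeta)+\big(a(u;\txi,\zeta)-a(\tu;\txi,\zeta)\big)+a(u;(0,h),\zeta)\\
&\ge\alpha|\zeta|_d^2-c\,(k+m)\,\|u-\tu\|_X\,|\zeta|_d\\
&\ge-c\,(k+m)^2\,\cE .
\end{align*}
Inserting this in \eqref{step2}, we obtain $\cE(t)\le\cE(0)+c\int_0^t(k+m)^2\cE\ds$ for almost all $t$. Since $\cE$ is bounded, Gronwall's lemma gives \eqref{stab} for almost all $t$. The estimate extends to every $t$, because $u-\tu$ is weakly continuous in $L^2_\sigma\times H^1_0$ and $\cH$ is weakly lower semicontinuous on that space.
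\end{proof}

\begin{remark}
The relative energy of \cite{EL} contains the additional term $\frac1{4\varepsilon}\||d|^2-|\td|^2\|_2^2$. This is at most $\frac1{4\varepsilon}\|d+\td\|_4^2\|d-\td\|_4^2\le c\,\cE$, so \eqref{stab} controls it as well.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
Equal initial values give $\cE(0)=0$. By Lemma~\ref{lem:stab}, $\cE$ vanishes on $[0,T]$, and hence $u=\tu$.
\end{proof}

\end{document}
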